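# A stable theory for the geomagnetic dependence of G, and a bound on its range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mbelek proposed that laboratory values of G depend on geomagnetic latitude at the level of $10^{-3}$. The theory behind this proposal has been criticised for violating the equivalence principle and for producing enormous forces. We derive the same law, with the same amplitude, from the exact static weak-field solution of a stable two-scalar theory that has neither defect. The additional attraction has a range of about a metre. We prove that a short range is unavoidable in any Lagrangian theory with ordinary magnetic energy. Measurements made since 2003 limit the amplitude to about $10^{-4}$.

## 1 Introduction

Laboratory values of Newton's constant scatter by about five parts in $10^4$, far more than their quoted uncertainties [1]. The recent repetition of the BIPM experiment at NIST has not removed the disagreement [2]. Mbelek [3], continuing work with Lachièze-Rey [4], attributed the scatter to the Earth's magnetic field. In their five-dimensional theory a balance measures $G/\Phi$, where the Kaluza-Klein scalar $\Phi$ is sourced by the Maxwell invariant. The outcome is the law

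$$G_{\rm lab}=G\,(1+\kappa v^2),\qquad v=(a/r)^2\cos\vartheta , \tag{1}$$

where $a$ is the Earth's radius and $\vartheta$ is the angle from the dipole axis. The variable $x$ of [3] equals $1.03\cos^2\vartheta$. The fit made there thus gives $G=6.6696(8)\times10^{-11}$ in SI units and $\kappa=(1.04\pm0.17)\times10^{-3}$.

Two objections have been raised. Rathke [5] noted that nuclear electric fields also source $\Phi$, which violates the weak equivalence principle. He suggested that this rules out gravielectric explanations in general. Mbelek [6] disputed his numbers, pointing to an error in a conversion of units. Minotti [7] noted that a gradient of $\Phi$ exerts a force; for the law (1), $c^2|\nabla\Phi|/2$ is of order $10^7\ {\rm m\,s^{-2}}$. His remedy [8] needs a Brans-Dicke parameter with $2\omega+3<0$ and gives a different law, while Mbelek [6] invokes a cancellation between two scalars. To our knowledge, (1) has neither been derived from a stable theory free of both problems nor been shown to be impossible.

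Here we show that the answer depends on the range $\lambda$ of the additional attraction. For $\kappa\simeq10^{-3}$, a general energy inequality excludes $\lambda$ above 1.5 km, and in particular the long-range force of [3]. For $\lambda$ up to 1.5 m we construct a theory that yields (1), with explicit error bounds.

Several ingredients are known. A massive scalar makes G larger in the laboratory than at long distance [9]. Multi-scalar couplings were studied in [10], and a background field can set the strength of a fifth force [11, 12]. A jump in a topological coupling turns magnetic flux into a surface source [13]. What is new is their combination into a derivation of (1), together with the bound on the range.

## 2 Theoretical background

Consider any theory whose static weak-field solutions are stationary points of an energy functional $\mathcal E$. The functional depends on the mass density $\rho$, the magnetic induction $\mathbf B$ and any number of other fields. Let $W[\rho,\mathbf B]$ be its value on a smooth branch of solutions. Small masses at $\mathbf x$ and $\mathbf y$ then interact with energy $m_1m_2K(\mathbf x,\mathbf y)$, where $K=\delta^2W/\delta\rho(\mathbf x)\delta\rho(\mathbf y)$. With $d=|\mathbf x-\mathbf y|$, we define the magnetic part $\alpha$ of the attraction by

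$$K[\rho,\mathbf B]-K[\rho,0]=-G\,\alpha(\mathbf x,\mathbf y)/d . \tag{2}$$

The work needed to establish the field is $D=W[\rho,\mathbf B]-W[\rho,0]$. In ordinary magnetostatics it equals $E_B=\int B^2/2\mu_0$. We assume only that

$$0\le D\le 2E_B . \tag{3}$$

Since the other fields are stationary, $dD=\int\mathbf H\cdot d\mathbf B$ with $\mathbf H=\delta\mathcal E/\delta\mathbf B$. Hence (3) holds, for instance, whenever the effective permeability is at least $\mu_0/2$.

We now use a Maxwell relation of the kind familiar in magnetostriction. Let $\rho_1$ be a part of the Earth's density, and consider the densities $\rho-s\rho_1$ for $0\le s\le1$. By (2), the magnetic contribution to the binding energy of $\rho_1$ is

$$I(s)\equiv\frac G2\iint\frac{\rho_1(\mathbf x)\rho_1(\mathbf y)\,\alpha}{d}=-\frac12D''(s). \tag{4}$$

Integrating by parts, and using (3) for these densities, we find

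$$4\int_0^1\min(s,1-s)\,I(s)\,ds=4D(\tfrac12)-2D(0)-2D(1)\le 8E_B . \tag{5}$$

The weight on the left has unit integral, so $I(s)$ cannot exceed $8E_B$ for all $s$. We have not linearised in the other fields, nor assumed an energy condition, stability or the equivalence principle.

Take $\rho_1=3300\ {\rm kg\,m^{-3}}$ in a ball of radius $R=1400$ km, centred on the dipole axis at $r=4900$ km. This ball lies in the mantle, whose density exceeds $\rho_1$ [14]. It also lies in the region $r\le a\cos\vartheta$, where $v\ge1$. Suppose that, as in (1), the enhancement does not depend on the masses present, and that $\alpha\ge\kappa e^{-d/\lambda}$ in the ball. The Yukawa self-energy of a uniform ball then gives

$$\frac{8\pi^2}{3}G\rho_1^2R^3\,\kappa\lambda^2F(R/\lambda)\le8E_B,\qquad F(z)=1-\frac{3}{2z^3}\left[z^2-1+(1+z)^2e^{-2z}\right]. \tag{6}$$

Here $F\to1$ for $z\to\infty$ and $F\simeq2z^2/5$ for $z\to0$.

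The law (1) involves only the external dipole, so we may test it with a field that is uniform in the core. With the equatorial surface field $B_0=2.98\times10^{-5}$ T and the core radius $r_c=3480$ km, its energy is $E_B=4\pi B_0^2a^6/\mu_0r_c^3=1.4\times10^{19}$ J. Thus

$$\kappa<3\times10^{-9}\quad(\lambda=\infty),\qquad\quad \lambda<1.5\ {\rm km}\quad(\kappa=10^{-3}). \tag{7}$$

If one allows instead an r.m.s. field of 10 mT in the core, these limits become $1.4\times10^{-6}$ and 35 km. In either case a long-range law with the fitted amplitude is excluded.

We therefore let the geomagnetic field control the strength of a short-range force. We use a massless field $\psi$, with the dimension of a magnetic potential, and a massive field $\chi$, with the dimension of a gravitational potential. In the signature $(-+++)$ the action is

$$S=\frac1c\int\!\sqrt{-g}\left[\frac{c^4\mathcal R}{16\pi G}-\frac{F_{\mu\nu}F^{\mu\nu}}{4\mu_0}-\frac{(\partial\psi)^2}{2\mu_0}-\frac{(\partial\chi)^2+\chi^2/\lambda^2}{8\pi G}+\frac{\epsilon}{\mu_0}\mathcal B^\mu\partial_\mu\psi\right]d^4x+S_m\!\left[e^{2\psi\chi/fc^2}g_{\mu\nu},A_\mu\right]. \tag{8}$$

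Here $\mathcal R$ is the scalar curvature, $f>0$ is a constant, and $\mathcal B^\mu$ is the magnetic induction in the rest frame of the matter. The coefficient $\epsilon$ is a material constant, equal to $\epsilon_c>0$ in core matter and to zero elsewhere. The couplings of [3, 6] likewise depend on the state of the matter. The counterpart of Mbelek's scalar is $\Phi=e^{-2\psi\chi/fc^2}$.

For static weak fields, with Newtonian potential $U$, the action reduces to the energy

$$\mathcal E=\int\left[\frac{|\nabla U|^2}{8\pi G}+\rho U\right]+Q,$$

$$Q=\int\left[\frac{|\nabla\chi|^2+\chi^2/\lambda^2}{8\pi G}+\frac{\rho\psi\chi}{f}+\frac{B^2+|\nabla\psi|^2-2\epsilon\,\mathbf B\cdot\nabla\psi}{2\mu_0}\right]. \tag{9}$$

As usual, post-Newtonian terms and the gravity of the field energies are omitted. No further approximation is made in the field equations. Besides Poisson's equation for $U$, they are

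$$(-\nabla^2+\lambda^{-2})\chi=-\frac{4\pi G}{f}\rho\psi,\qquad -\nabla^2\psi=\epsilon_cB_r\,\delta(r-r_c)-\frac{\mu_0}{f}\rho\chi, \tag{10}$$

together with $\nabla\times(\mathbf B-\epsilon\nabla\psi)=\mu_0\mathbf J$. Maxwell's equations are modified only by a bound current on the surface of the core. Conversely, $\psi$ feels only the flux through that surface, which is frozen on laboratory time scales. We may therefore treat $\mathbf B$ as given.

Let us check stability. Write $Y=e^{-r/\lambda}/r$ and $N=1/4\pi r$, so that $\int Y=4\pi\lambda^2$. We admit any compactly supported density with $0\le\rho\le\rho_m$ and $-U=4\pi G\,N*\rho\le U_m$, and we set

$$L=\mu_0\lambda^2\rho_mU_m/f^2 . \tag{11}$$

Minimising the terms of $Q$ that contain $\chi$ gives

$$-\frac{G}{2f^2}\int\rho\psi\;Y*(\rho\psi)\ \ge\ -\frac{2\pi G\lambda^2\rho_m}{f^2}\int\rho\psi^2 .$$

For $w=-U>0$ one has the identity $\int|\nabla\psi|^2-4\pi G\int\rho\psi^2/w=\int w^2|\nabla(\psi/w)|^2\ge0$. It implies $4\pi G\int\rho\psi^2\le U_m\int|\nabla\psi|^2$.

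Next, since $\nabla\cdot\mathbf B=0$, we may replace $\epsilon$ in (9) by $\epsilon-\epsilon_c/2$, whose modulus is $\epsilon_c/2$. In terms of $L^2$ norms it follows that

$$2\mu_0Q\ \ge\ \|\mathbf B\|_2^2-\epsilon_c\|\mathbf B\|_2\|\nabla\psi\|_2+(1-L)\|\nabla\psi\|_2^2 . \tag{12}$$

Thus $Q$ is positive definite if $\epsilon_c^2<4(1-L)$. For matter at rest, time derivatives of $\mathbf A$, $\psi$ and $\chi$ enter only through the usual positive kinetic terms. *Under this condition the static fields are unique and stable in the given matter distribution.* Moreover $D$ is the minimum of $Q$ over $\psi$ and $\chi$. Hence $0\le D\le E_B$, and the theory obeys (3).

## 3 Solution for a dipolar magnetic field

Eliminating $\chi=-(G/f)\,Y*(\rho\psi)$ from (10), we obtain the linear equation

$$\psi=\psi_0+T\psi,\qquad Tu=\frac{\mu_0G}{f^2}\,N*\big[\rho\;Y*(\rho u)\big], \tag{13}$$

where $\psi_0$ is the potential of the surface source. In the supremum norm $\|T\|\le L$. For $L<1$ the solution is therefore the convergent series $\psi=\sum_nT^n\psi_0$.

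A dipole has $B_r=2B_0(a/r)^3\cos\vartheta$. Continuity of $\psi_0$ and the jump of its radial derivative at $r_c$ give

$$\psi_0=\psi_*\cos\vartheta\times\begin{cases}(a/r)^2,&r\ge r_c,\\ a^2r/r_c^3,&r\le r_c,\end{cases}\qquad \psi_*=\tfrac23\epsilon_cB_0a . \tag{14}$$

Outside the core, $\psi_0$ is thus proportional to the magnetic scalar potential.

Suppose for the moment that $\rho$ is spherically symmetric and vanishes for $r>a$. Then $T$ preserves the class of functions $h(r)\cos\vartheta$ with $h\ge0$. Indeed, the angular dependence is preserved by rotational invariance. For the sign, let $\bar{\mathbf y}$ be the mirror image of $\mathbf y$ in the equatorial plane, and let $k$ stand for $N$ or $Y$. At a point $\mathbf x$ with $x_3>0$,

$$(k*u)(\mathbf x)=\int_{y_3>0}\big[k(\mathbf x-\mathbf y)-k(\mathbf x-\bar{\mathbf y})\big]u(\mathbf y)\,d^3y\ge0,$$

because $k$ decreases with distance.

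Since $\psi$ is harmonic for $r>a$ and vanishes at infinity, we conclude that, to all orders in $L$,

$$\psi/f=\sqrt\kappa\;v\quad(r\ge a),\qquad \kappa\ge\kappa_0\equiv\psi_*^2/f^2 . \tag{15}$$

The constant $\kappa$ is continuous in $1/f$ and vanishes with it. Any prescribed value is therefore reached with $\kappa_0\le\kappa$, provided that $L$ stays below one.

We take $\epsilon_c=1$, $\rho_m=2\times10^4\ {\rm kg\,m^{-3}}$ and $U_m=1.15\times10^8\ {\rm m^2s^{-2}}$. These bounds cover the Earth [14] as well as tungsten source masses. Then $\psi_*=127$ T m and

$$L=180\,\kappa_0\,(\lambda/1\,{\rm m})^2<0.46\qquad\text{if}\qquad\kappa\lambda^2\le2.5\times10^{-3}\ {\rm m^2}. \tag{16}$$

This also ensures stability. For later use put $\beta=\sup|\psi|/f$. By (13), (14) and (16),

$$\beta\le\frac{(a/r_c)^2\sqrt{\kappa_0}}{1-L},\qquad \lambda^2\beta^2<0.1\ {\rm m^2},\qquad |\chi|\le\chi_m\equiv4\pi G\rho_m\lambda^2\beta .$$

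We now compute the interaction that a balance measures, for any admissible $\rho$. Stationarity gives $\delta W/\delta\rho=U+\psi\chi/f$. Adding a small mass $m$ at $\mathbf y$ changes the scalar fields by

$$\delta\chi=-\frac Gf\big[m\,\psi(\mathbf y)\,Y_{\mathbf y}+Y*(\rho\,\delta\psi)\big],\qquad \delta\psi=-\mu_0m\,(1-T)^{-1}N*q_{\mathbf y}.$$

Here $Y_{\mathbf y}=Y(\,\cdot-\mathbf y)$, and similarly for other kernels, and

$$q_{\mathbf y}=\frac1f\Big[\chi(\mathbf y)\,\delta_{\mathbf y}-\frac Gf\,\psi(\mathbf y)\,\rho\,Y_{\mathbf y}\Big].$$

Inserting these variations in $U+\psi\chi/f$ at $\mathbf x$ yields

$$K(\mathbf x,\mathbf y)=-\frac Gd-\frac{G}{f^2}\,\psi(\mathbf x)\psi(\mathbf y)\frac{e^{-d/\lambda}}{d}-\mu_0\int q_{\mathbf x}\,(1-T)^{-1}N*q_{\mathbf y}. \tag{17}$$

The last term is the long-range exchange of $\psi$, and we must bound it. Let $p=Y/4\pi\lambda^2$, which is a radial probability density. Newton's shell theorem gives $p*N\le N$. Since $|q_{\mathbf y}|\le(\chi_m/f)(\delta_{\mathbf y}+p_{\mathbf y})$, we have

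$$N*|q_{\mathbf y}|\le2(\chi_m/f)\,N_{\mathbf y}.$$

The triangle inequality gives the standard estimate

$$N(\mathbf x-\mathbf z)N(\mathbf z-\mathbf y)\le N(\mathbf x-\mathbf y)\big[N(\mathbf x-\mathbf z)+N(\mathbf z-\mathbf y)\big].$$

Using first $Y*(\rho N_{\mathbf y})\le4\pi\lambda^2\rho_mN_{\mathbf y}$ and then this estimate, we find

$$TN_{\mathbf y}\le\frac{4\pi\mu_0G\lambda^2\rho_m}{f^2}\,N*(\rho N_{\mathbf y})\le2L\,N_{\mathbf y}. \tag{18}$$

The kernel of $T$ is positive, so $(1-T)^{-1}N_{\mathbf y}\le N_{\mathbf y}/(1-2L)$. Writing the last term of (17) as $-G\eta/d$, we obtain

$$|\eta|\le\frac{\mu_0\chi_m^2}{\pi Gf^2(1-2L)}=\frac{16\pi G\rho_m\lambda^2\beta^2}{U_m}\,\frac{L}{1-2L}<4\times10^{-13}. \tag{19}$$

Combining (15), (17) and (19) gives our main result.

*For any $\kappa>0$ and $\lambda>0$ with $\kappa\lambda^2\le2.5\times10^{-3}\ {\rm m^2}$, there is a value of $f$ for which the theory (8), with $\epsilon_c=1$, has a unique and stable static weak-field solution for a spherical Earth with a dipole field. Two small masses outside the Earth then interact with the energy*

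$$-\frac{Gm_1m_2}{d}\Big[1+\kappa\,v(\mathbf x)\,v(\mathbf y)\,e^{-d/\lambda}+\eta\Big],\qquad|\eta|<4\times10^{-13}. \tag{20}$$

Equations (17) and (19) do not require spherical symmetry. They also cover finite masses, whose interaction is obtained by integrating $K$ as they are switched on. It remains to see how much $\psi$ changes.

Let $\rho=\rho_s+\delta\rho$, where $\rho_s$ is spherical, and let $\delta U=\sup 4\pi G\,N*|\delta\rho|$. With the subscript $s$ denoting the spherical problem, $\psi-\psi_s=(1-T)^{-1}(T-T_s)\psi_s$. Varying each of the two factors of $\rho$ in (13) gives $\|T-T_s\|\le2L\,\delta U/U_m$. Hence

$$\sup\frac{|\psi-\psi_s|}{f\sqrt\kappa}\le\frac{2L\,(a/r_c)^2}{(1-L)^2}\,\frac{\delta U}{U_m}<11\,\frac{\delta U}{U_m}. \tag{21}$$

For an apparatus and its building, $\delta U\lesssim10^{-3}\ {\rm m^2s^{-2}}$, and the bound is $10^{-10}$. For density anomalies of the size of the Earth's flattening it is a few per cent. Like [3], we have omitted the higher magnetic multipoles.

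## 4 Comparison with laboratory measurements

At the surface, the Newton and Yukawa terms of (20) give a force corresponding to

$$G_{\rm lab}=G\Big[1+\kappa\cos^2\vartheta\,\Big(1+\frac d\lambda\Big)e^{-d/\lambda}\Big]. \tag{22}$$

The pair $\kappa=1.04\times10^{-3}$, $\lambda=1.5$ m satisfies (16). For $d\le0.3$ m the factor containing $d$ then differs from one by less than 2%. Bench-top experiments therefore obey (1) with the fitted amplitude.

Lake experiments should instead give the bare value of $G$. The four lake values tabulated in [3] lie within 1.7 standard deviations of the fitted $6.6696\times10^{-11}$. We have not repeated the fit.

The two earlier objections do not apply. Outside the core, all matter and radiation couple to a single metric, since the Maxwell term is conformally invariant. The weak equivalence principle thus holds exactly for test bodies, and the fine structure constant does not vary. Neither nuclear fields nor laboratory magnets source $\psi$.

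The anomalous potential obeys $|\psi\chi/f|\le\beta\chi_m<2\times10^{-6}\ {\rm m^2s^{-2}}$, so that $|\Phi-1|<4\times10^{-23}$ everywhere. Above flat ground of density $\rho_g$, the Yukawa pull is at most $2\pi G\rho_g\kappa\lambda\simeq2\times10^{-9}\ {\rm m\,s^{-2}}$. This equals the attraction of 1.6 mm of rock, and is sixteen orders of magnitude below the force noted by Minotti. At distances much larger than $\lambda$ the interaction is Newtonian to the accuracy (19).

Tests of the inverse-square law do constrain the theory. At $\lambda=1.5$ m, Moody and Paik [15] found a Yukawa strength of $(0.9\pm4.6)\times10^{-4}$, at two standard deviations. Their site has $\cos^2\vartheta=0.57$. This requires $\kappa\lesssim1.0\times10^{-3}$, which leaves the lower part of the fitted interval open.

The later measurements of G are more restrictive (Table 1).

| Location (year) | $\cos^2\vartheta$ | Measured | Fit of [3] |
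|---|---|---|---|
| Wuhan, time of swing (2018) | 0.12 | 6.674184(78) | 6.6705 |
| Wuhan, angular acceleration (2018) | 0.12 | 6.674484(78) | 6.6705 |
| Boulder (2010, revised) | 0.55 | 6.67260(25) | 6.6734 |
| Zurich (2006) | 0.56 | 6.67425(12) | 6.6735 |
| Sèvres (2014) | 0.60 | 6.67554(16) | 6.6737 |
| Seattle (2000, revised) | 0.64 | 6.674255(92) | 6.6741 |

Table 1: Values of $G_{\rm lab}$ from [1], in $10^{-11}\ {\rm m^3kg^{-1}s^{-2}}$. The geomagnetic pole is taken at 80° N, 72° W.

The slope found in [3] rested mainly on an early Wuhan value, which has since been superseded. Seattle exceeds the lower of the two 2018 Wuhan values by $11\pm18$ ppm, over an interval of 0.52 in $\cos^2\vartheta$. For apparatus much smaller than $\lambda$ this gives

$$\kappa=(2.0\pm3.5)\times10^{-5},$$

and hence $\kappa\lesssim10^{-4}$ at two standard deviations. The limit becomes $3\times10^{-4}$ if the uncertainties are multiplied by the factor 3.9 used in [1]. Moreover, Sèvres and Boulder differ by 440 ppm at nearly the same $\vartheta$, which (1) cannot explain.

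## 5 Discussion and Conclusion

The construction and the energy inequality have the same scaling. Since $U_m$ is of order $G\rho a^2$, both (6) and (16) bound $\kappa\lambda^2$ by a numerical factor times $E_B/G\rho^2a^3$.

For the separable kernel in (20), extended into the mantle, the necessary condition can be tightened. Let $\rho_1$ fill the shell from $r_c$ to 6300 km. For $\lambda\ll a$,

$$I\simeq2\pi G\rho_1^2\kappa\lambda^2\int v^2\,d^3x=4\times10^{18}\,\kappa\,(\lambda/1\,{\rm m})^2\ {\rm J},$$

and (5) gives $\kappa\lambda^2\lesssim30\ {\rm m^2}$. At the fitted amplitude, a range of 1.5 m is thus attained and ranges above about 170 m are impossible. We have not determined the threshold in between.

The theory (8) is a classical effective theory in four dimensions. We have not derived it from five dimensions, nor obtained $\epsilon$ from the microphysics of core matter. Our proofs concern an isolated Earth. In stars, where $L$ exceeds one, the coupling would have to saturate at large $\psi$. A mass for $\psi$, with a Compton length between $a$ and 1 AU, would suppress any solar contribution. It would only decrease the kernel $N$, and would change the dipole solution near the Earth slightly. We have not analysed stellar or cosmological solutions.

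Within these limits, the geomagnetic law (1) follows from a stable theory that respects the equivalence principle, and any Lagrangian theory with ordinary magnetic energy can produce it only at short range. The law does not account for the present scatter of G, and the data now require an amplitude well below that of 2003. A smaller effect remains possible. It would appear as a metre-range departure from the inverse-square law that vanishes on the geomagnetic equator, grows as $\cos^2\vartheta$, and is unaffected by magnetic shielding.

## References

[1] E. Tiesinga, P. J. Mohr, D. B. Newell and B. N. Taylor, Rev. Mod. Phys. **93**, 025010 (2021).

[2] S. Schlamminger et al., Metrologia (2026), doi:10.1088/1681-7575/ae570f.

[3] J. P. Mbelek, *5D gravity and the discrepant G measurements*, arXiv:gr-qc/0311084.

[4] J. P. Mbelek and M. Lachièze-Rey, Grav. Cosmol. **8**, 331 (2002).

[5] A. Rathke, Grav. Cosmol. **10**, 224 (2004), arXiv:gr-qc/0312050.

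[6] J. P. Mbelek, arXiv:1812.00486; see also arXiv:gr-qc/0312091.

[7] F. O. Minotti, Grav. Cosmol. **19**, 201 (2013).

[8] F. O. Minotti, Grav. Cosmol. **23**, 287 (2017), arXiv:1701.00454.

[9] Y. Fujii, Nature Phys. Sci. **234**, 5 (1971); J. O'Hanlon, Phys. Rev. Lett. **29**, 137 (1972).

[10] T. Damour and G. Esposito-Farèse, Class. Quantum Grav. **9**, 2093 (1992).

[11] K. Hinterbichler and J. Khoury, Phys. Rev. Lett. **104**, 231301 (2010).

[12] A. Banerjee, S. Mukherjee and S. Stelzl, arXiv:2611.14473.

[13] P. Sikivie, Phys. Lett. B **137**, 353 (1984); F. Wilczek, Phys. Rev. Lett. **58**, 1799 (1987).

[14] A. M. Dziewonski and D. L. Anderson, Phys. Earth Planet. Inter. **25**, 297 (1981).

[15] M. V. Moody and H. J. Paik, Phys. Rev. Lett. **70**, 1195 (1993).
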